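\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
{\LARGE Finite-Time Blow-up in a System\\[2mm] for Biological Network Formation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm

\noindent{\bf Abstract.}
We consider the elliptic-parabolic network formation system of Hu and Cai with positive diffusion and a source that depends on time. For sources in $L^b(0,T;L^\infty)$, $b>2$, the system is locally well posed, and in one space dimension its solutions are global. We prove that in every dimension $d\geq2$ global regularity fails in all these classes with $b<\infty$. Every nonzero initial conductance can be driven to blow up at any prescribed point and time. The source grows only like a power of $|\log(T-t)|$, and it tends to zero near the blow-up point.

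The singularity is a radial conductance field that carries a remote pressure difference down to arbitrarily small scales. We construct it for an ensemble of sources and then realize it with a single source. The regularity problem for time-independent sources in three dimensions is not settled here.
\vskip 4mm

\noindent{\bf Key words:} Network formation; Finite-time blow-up; Fluctuating sources; Relaxation; Controllability.\\
\noindent{\bf Math. Class. No.:} 35K55; 35B44; 92C42; 93B05

\section{Introduction}

Leaf veins and blood vessels adapt their conductance to the flow they carry. Hu and Cai \cite{HC} described this adaptation by a local rule. Its continuum version couples a pressure $p(t,x)$ to a conductance vector $m(t,x)\in\R^d$ through
\begin{align}
-\nabla\cdot[A(m)\nabla p]&=S,\qquad A(m):=I+m\otimes m,\label{eq1}\\
\partial_tm-D^2\Delta m-c^2(m\cdot\nabla p)\nabla p+|m|^{2(\gamma-1)}m&=0.\label{eq2}
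\end{align}
Here $D>0$, $c>0$, $\gamma\geq1$, and $\Omega\subset\R^d$ is a bounded connected domain with smooth boundary. The boundary and initial conditions are
\begin{equation}\label{BC}
m=0,\quad p=0\quad\text{on }\partial\Omega,\qquad m(0,\cdot)=m^I.
\end{equation}

Haskovec, Markowich and Perthame \cite{HMP} constructed global weak solutions and local mild solutions for $S=S(x)$; see \cite{HMPS} for $\gamma<1$. They showed that mild solutions are global if $d=1$, and asked whether this remains true for $d\geq2$. For time-independent sources Xu \cite{Xu1,Xu2} gave a positive answer when $d=2$, and Carrillo, Li and Xie \cite{CLX} obtained bounds uniform in time for large $D$. For $d=3$ there are a partial regularity theorem \cite{LX}, a continuation criterion \cite{Li} and lower bounds on the life span \cite{Xu3}. We know of no example in the literature in which a solution with $D>0$ becomes unbounded.

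The sources of living networks fluctuate, and the fluctuations shape the network \cite{Corson,Katifori,HC}. We therefore allow $S=S(t,x)$. This affects neither the local theory nor the one-dimensional result. Write $C_0$ for the continuous vector fields on $\overline\Omega$ that vanish on $\partial\Omega$.

\begin{lemma}\label{lem:local}
Let $m^I\in C_0$ and $S\in L^b(0,T;L^\infty(\Omega))$ with $b>2$. Then \eqref{eq1}--\eqref{BC} has a unique maximal mild solution $m\in C([0,T^*);C_0)$, $0<T^*\leq T$. If $d=1$, then $T^*=T$ and $m$ is bounded.
\end{lemma}

\begin{proof}
Fix $q>2$ with $d/q+2/b<1$. The $W^{1,q}$ estimate for elliptic equations with continuous coefficients holds for $A(m^I)$. By perturbation it holds uniformly for $m$ in a small ball of $C_0$ around $m^I$. On this ball the map $m\mapsto(m\cdot\nabla p)\nabla p\in L^{q/2}$ is bounded and Lipschitz, with constants $C\Norm{S(t)}_\infty^2$. The heat semigroup maps $L^{q/2}$ to $C_0$ with norm at most $Ct^{-d/q}$. Hence the Duhamel map is a contraction for short times.

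If $d=1$, then $\partial_xp$ vanishes somewhere, so $|\partial_xp|\leq\Norm{S(t)}_{L^1}$. The maximum principle bounds $m$. The nonlinear terms then lie in $L^{b/2}(0,T^*;L^\infty)$, so $m$ has a limit in $C_0$ at $T^*$ and can be continued if $T^*<T$.
\end{proof}

Our main result is that the last assertion fails in every higher dimension, for every $b<\infty$ and every nonzero initial datum.

\begin{theorem}[Blow-up]\label{thm:main}
Let $d\geq2$, $D,c>0$ and $\gamma\geq1$. Let $\theta>1$ if $d\geq3$, and $\theta>3$ if $d=2$. Fix $T>0$, $x_0\in\Omega$, a nonzero $m^I\in C_0$, and a continuous function $\sigma:[0,T)\to(0,\infty)$. Then there is a continuous source $S$ on $[0,T)\times\overline\Omega$ such that \eqref{eq1}--\eqref{BC} has a classical solution for $0<t<T$, and:
\begin{itemize}
\item[(i)] $\Norm{S(t)}_\infty\leq C\log^\theta\bigl(e+\frac1{T-t}\bigr)$ for all $t<T$;
\item[(ii)] $|S(t,x)|\leq\sigma(t)$ in a fixed ball around $x_0$, for $t$ close to $T$;
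\item[(iii)] for $t$ close to $T$,
\[
|m(t,x)|\geq C^{-1}|\log(T-t)|^{\theta/3}\ \text{ if }|x-x_0|=D\sqrt{T-t},\qquad |\nabla m(t,x_0)|\geq(T-t)^{-1/2}.
\]
\end{itemize}
As $t\to T$, $m$ stays bounded in $C^1$ on compact subsets of $\overline\Omega\setminus\{x_0\}$. The pressure is $C^\infty$ for $t<T$. If $\gamma$ is an integer, so are $m$ and $S$ for $0<t<T$.
\end{theorem}

The singularity is not copied from the source. A source acting directly at the blow-up scale would have to be of size $(T-t)^{-1}$. Ours is as small as we please near $x_0$. Moreover, if the coefficient in \eqref{eq1} were frozen at a smooth field, then (i) would make $\Norm{\nabla p}_\infty^2$ integrable in time, and $m$ would stay bounded. The blow-up comes from the feedback of $m$ on $p$. The theorem also shows that the planar regularity theorem of \cite{Xu1,Xu2} does not extend to any of the classes $L^b(0,T;L^\infty)$ with $b<\infty$.

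The source in Theorem~\ref{thm:main} is unbounded and switches rapidly in time. We do not decide whether blow-up can occur for $d=3$ with a bounded source, in particular with a time-independent one. For bounded sources we obtain the exponential growth stated in Corollary~\ref{cor:exp}.

The mechanism is the following. A radial field $m=h\,x/|x|$ with large $h$ conducts well towards the origin and poorly around it, as in the example of Meyers \cite{Meyers}. For $d\geq3$, a dipolar pressure then loses only a fraction of order $h^{-2}$ of its amplitude on each dyadic scale. If $h$ grows slightly faster than $\bigl|\log|x|\bigr|^{1/2}$, these losses are summable. A pressure difference applied far away then reaches every scale, where it makes $h$ grow further.

A single dipole destroys the radial symmetry, but the average over $d$ dipoles preserves it. In Section~\ref{sec:averaged} we show that such averages can be imitated by one source. The radial solution is built in Section~\ref{sec:radial}. It may be very unstable, so the errors of the imitation have to be removed exactly, infinitely many times. This is prepared in Section~\ref{sec:control} and carried out in Section~\ref{sec:proof}.

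Several tools are borrowed. Averaging the activation term over an ensemble of sources is how fluctuations are modelled in \cite{HC}. Fast switching is the classical relaxation method of control theory; see \cite{ISW} for ordinary differential equations on noncompact time intervals. The generation of nonnegative matrices by oscillating gradients goes back to Nash \cite{Nash}. The exact correction rests on the Carleman inequality of Fursikov and Imanuvilov \cite{FI}. Blow-up under a force that lies in a well-posedness class was studied for the Euler equations in \cite{CM}, by different methods.

In what follows $r=|x|$, $B_a=\{r<a\}$ and $R_{a,a'}=\{a<r<a'\}$. We write $[\pi]:=\nabla\pi\otimes\nabla\pi$ for a scalar function $\pi$. The $C^j$ norms are taken invariant under rotations, and $C$ denotes constants that may change from line to line. The standard $W^{2,1}_q$ and Schauder estimates \cite{LSU} are used freely.

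\section{The averaged system}\label{sec:averaged}

After a translation and a rescaling of $x$, $t$, $p$ and $S$, we may assume
\[
x_0=0,\qquad\overline B_6\subset\Omega,\qquad D=c=1.
\]
The decay term becomes $f(m):=\nu|m|^{2(\gamma-1)}m$ with some $\nu>0$. Note that $f\in C^1$, and that $f$ is smooth away from $0$.

For a bounded symmetric matrix field $Q(t,x)$, which we call a \emph{potential}, consider
\begin{equation}\label{R}
\partial_tm=\Delta m+Qm-f(m)\quad\text{in }\Omega,\qquad m=0\quad\text{on }\partial\Omega.
\end{equation}
Bounded initial data give a unique global bounded solution, because $\partial_t|m|^2\leq\Delta|m|^2+2\Norm Q_\infty|m|^2$.

We use the pressure as a control. Given $p\in C_c^\infty((s,s')\times\Omega)$, solve \eqref{R} with $Q=[p]$ and \emph{define} $S:=-\nabla\cdot[A(m)\nabla p]$. Then $(m,p)$ solves \eqref{eq1}--\eqref{eq2} on $(s,s')$. We call it a \emph{driven solution}. Driven solutions on adjacent intervals can be concatenated, since $p$ vanishes near the endpoints.

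The main result of this section is that potentials may be averaged without increasing the source.

\begin{proposition}[Switching]\label{prop:switch}
Let $M\in C([s,s'];C^1(\overline\Omega))$ solve \eqref{R} with a continuous potential $Q$. Let $L>0$, and let $\Sigma\geq0$ be continuous on $[s,s']\times\overline\Omega$. Assume that each $Q(t)$ lies in the closed convex hull, in $C(\overline\Omega)$, of
\[
\bigl\{[\pi]:\ \pi\in C_c^2(\Omega),\ \Norm\pi_{C^2}\leq L,\ |\nabla\cdot[A(M(t))\nabla\pi]|\leq\Sigma(t,\cdot)\bigr\}.
\]
Then for every $\eps>0$ there is a driven solution with $m(s)=M(s)$ and
\[
\sup_{s\leq t\leq s'}\Norm{m(t)-M(t)}_{C^1}\leq\eps,\qquad|S|\leq\Sigma+\eps.
\]
\end{proposition}

\subsection{Weak continuity and switching}

\begin{lemma}\label{lem:weak}
Let $m_n$ and $m$ solve \eqref{R} on $(s,s')$ with potentials $Q_n$ and $Q$. Suppose that $Q_n\rightharpoonup Q$ and $m_n(s)\rightharpoonup m(s)$ weakly-$*$ in $L^\infty$. Then $m_n(s')\to m(s')$ in $C^1(\overline\Omega)$. If $m_n(s)=m(s)$ for all $n$, then $m_n-m\to0$ in $C([s,s'];C^1(\overline\Omega))$.
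\end{lemma}

\begin{proof}
The $m_n$ are uniformly bounded. Hence $m_n-e^{(t-s)\Delta}m_n(s)$ is bounded in $W^{2,1}_q$ for every $q<\infty$, and relatively compact in $C([s,s'];C^1)$. For $t>s$ we have $e^{(t-s)\Delta}m_n(s)\to e^{(t-s)\Delta}m(s)$ in $C^1$. So a subsequence of $m_n$ converges boundedly and pointwise, and we can pass to the limit in $Q_nm_n$ and $f(m_n)$. By uniqueness the limit is $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
Divide $[s,s']$ into $n$ equal intervals $I_j$, and pick $s_j\in I_j$. Choose a finite convex combination $\sum_i\lambda_{ij}[\pi_{ij}]$ within $1/n$ of $Q(s_j)$, with $\pi_{ij}$ admissible at time $s_j$. Replace each $\pi_{ij}$ by a function in $C_c^\infty(\Omega)$ that is within $1/n$ of it in $C^2$.

Split $I_j$ into intervals of relative lengths $\lambda_{ij}$. On the $i$-th one put $p_n=\eta_{ij}(t)\pi_{ij}(x)$. Here $0\leq\eta_{ij}\leq1$ is smooth, compactly supported in that interval, and equal to $1$ except on a fraction $1/n$ of it.

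The potentials $[p_n]$ are bounded, and their averages over $I_j$ differ from $Q(s_j)$ by $O(1/n)$. Thus $[p_n]\rightharpoonup Q$, and Lemma~\ref{lem:weak} gives $m_n\to M$ in $C([s,s'];C^1)$. For $t\in I_j$,
\[
|S_n(t,x)|\leq\Sigma(s_j,x)+C\Norm{m_n(t)-M(s_j)}_{C^1}+C/n.
\]
The right-hand side is at most $\Sigma(t,x)+\eps$ for large $n$.
\end{proof}

\subsection{A reservoir of potentials}

Averages of the matrices $[\pi]$ are nonnegative. To make corrections of either sign we add a fixed background, supported away from the origin. Set $k:=d+5$.

\begin{lemma}\label{lem:reservoir}
There are $\delta_0,L_0>0$ and a smooth potential $Q_0(x)$, compactly supported in $R_{2,5}$, with the following properties. Let $\K$ be the closed convex hull in $C(\overline\Omega)$ of
\[
\{[\pi]:\ \pi\in C_c^\infty(R_{2,5}),\ \Norm\pi_{C^2}\leq L_0\}.
\]
Then $Q_0+E\in\K$ for every symmetric $E$ supported in $\overline R_{3,4}$ with $\Norm E_{C^k}\leq\delta_0$. Moreover $Q_0(x)x=W_0(r)x$ with a smooth $W_0\geq0$.
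\end{lemma}

\begin{proof}
Take $\chi_1,\chi_2\in C_c^\infty(R_{2,5})$ with $\chi_1=1$ on $\overline R_{3,4}$ and $\chi_2=1$ near the support of $\chi_1$. For $\xi\in\frac12\mathbb Z^d$, let $\psi$ be $\chi_1\cos(\xi\cdot x)$ or $\chi_1\sin(\xi\cdot x)$. With $a\odot b=\frac12(a\otimes b+b\otimes a)$ we have
\[
2\psi\,e_i\odot e_j=\nabla(\psi x_i)\odot\nabla(\chi_2x_j)+\nabla(\psi x_j)\odot\nabla(\chi_2x_i)-\nabla\psi\odot\nabla(\chi_2x_ix_j).
\]
Let $(a_l,b_l)$ enumerate the pairs of functions on the right, for all $\xi,i,j$ and both choices of $\psi$. Put $N_l=1+|\xi|$ and $w_l=N_l^{-k}$. Then $\Norm{a_l}_{C^2}+\Norm{b_l}_{C^2}\leq CN_l^2$. Expanding $E$ in a Fourier series and using $E=\chi_1E$, we obtain
\[
E=\sum_l\eps_l\,\nabla a_l\odot\nabla b_l,\qquad|\eps_l|\leq Cw_l\Norm E_{C^k}.
\]

Define $Q_1=\sum_lw_l([a_l]+[b_l])$. This field is smooth, because
\[
[\phi\cos(\xi\cdot x)]+[\phi\sin(\xi\cdot x)]=[\phi]+\phi^2\,\xi\otimes\xi
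\]
and only finitely many functions $\phi$ occur. If $\delta_0$ is small, all coefficients in
\[
Q_1+E=\sum_l\sum_\pm\Bigl(\frac{w_l}2\pm\frac{\eps_l}4\Bigr)[a_l\pm b_l]
\]
lie in $[0,w_l]$. Since $\sum_lw_lN_l^4<\infty$ and $0\in\K$, we get $Q_1+E\in\K$ for a suitable $L_0$.

The set $\K$ is invariant under $Q\mapsto Q^O(x):=O^TQ(Ox)O$ for $O\in O(d)$. Let $Q_0$ be the average of $Q_1^O$ over $O(d)$. Then $Q_0+E$ is the average of $(Q_1+E^{O^{-1}})^O$, so it lies in $\K$. Finally $Q_0$ is nonnegative and equivariant, which gives the last claim.
\end{proof}

Where $m\neq0$, any force $g$ can be written as $g=\E(g,m)m$ with the symmetric matrix
\begin{equation}\label{E}
\E(g,m):=\frac{g\otimes m+m\otimes g}{|m|^2}-\frac{(g\cdot m)\,m\otimes m}{|m|^4}.
\end{equation}

\section{A singular solution of the averaged system}\label{sec:radial}

Put $\beta=\theta/2>1/2$ if $d\geq3$, and $\beta=\theta/3>1$ if $d=2$. For $0<y\leq72$ define
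\[
\kappa(y)=\log^\beta(200/y)\geq1,\qquad\Psi(y)=y^{-1/2}\kappa(y),\qquad\Lambda(t)=\log^\theta\frac{200}{T-t}.
\]
Fix a radial $\chi_0\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. We work on $[t_0,T)$, where $t_0=T-\tau$ and $0<\tau<\min\{1,T\}$. In this section constants do not depend on $\tau$, unless we say so.

\begin{theorem}[Radial blow-up]\label{thm:radial}
For small $\tau$ there are functions $v(t,r)$ and $P(t,r)$ on $[t_0,T)\times[0,6]$ such that
\[
m_*=v\,x,\qquad\pi_i=P\,\frac{x_i}r,\qquad Q_*=\sum_{i=1}^d[\chi_0\pi_i]
\]
satisfy $v(t_0,r)=\Psi(r^2+\tau)$ and, in $B_6$,
\begin{equation}\label{ens}
\nabla\cdot[A(m_*)\nabla\pi_i]=0,\qquad\partial_tm_*=\Delta m_*+(Q_*+Q_0)m_*-f(m_*).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] $v(t,r)\geq\frac12\Psi(r^2+T-t)$;
\item[(b)] $\Norm{\pi_i(t)}_{C^2(\overline R_{1,2})}\leq C\Lambda(t)$;
\item[(c)] for each $r_0>0$, $m_*(t)$ is bounded in $C^1(\overline R_{r_0,5})$, and $\sup_t\Norm{m_*(t)-m_*(t_0)}_{C^1(\overline R_{1,5})}\to0$ as $\tau\to0$;
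\item[(d)] on compact subintervals of $[t_0,T)$, $m_*$ is continuous with values in $C^1(\overline B_5)$, $\pi_i$ is bounded in $C^2(\overline B_2)$, and $Q_*$ is continuous.
\end{itemize}
\end{theorem}

\subsection{The radial equations}

Write $h=rv$, $a=1+h^2$ and $J=raP_r$. The first equation in \eqref{ens} is equivalent to
\begin{equation}\label{PJ}
rP_r=\frac Ja,\qquad rJ_r=(d-1)P-(d-2)J.
\end{equation}
Since $Q_*x=((\chi_0P)_r)^2x$, the second one is equivalent to
\begin{equation}\label{v}
v_t=\Delta_{d+2}v+\bigl(W-\nu|rv|^{2(\gamma-1)}\bigr)v,\qquad W:=((\chi_0P)_r)^2+W_0.
\end{equation}
Here $\Delta_{d+2}=\partial_r^2+\frac{d+1}r\partial_r$ is the radial Laplacian of $\R^{d+2}$.

\begin{lemma}\label{lem:ODE}
For $v\in C[0,6]$, system \eqref{PJ} has a unique solution with $P/r\to1$ and $J/r\to1$ as $r\to0$. The map $v\mapsto(P/r,J/r)\in C[0,6]^2$ is locally Lipschitz. For $r>0$,
\begin{equation}\label{mono}
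0<P\leq J,\qquad(d-2)J\leq(d-1)P,\qquad0\leq rJ_r\leq J.
\end{equation}
\end{lemma}

\begin{proof}
The vector $Y=(\phi,j)=(P/r,J/r)$ solves
\[
rY'=NY-\frac{r^2v^2j}a\,e_1,\qquad N=\begin{pmatrix}-1&1\\d-1&1-d\end{pmatrix}.
\]
The eigenvalues of $N$ are $0$ and $-d$, and $N(1,1)^T=0$. So $(r/s)^N$ is bounded for $s\leq r$, and the problem is the Volterra equation
\[
Y(r)=(1,1)^T-\int_0^r(r/s)^Ne_1\,\frac{sv^2j}a\dd s.
\]
Its kernel is bounded. This gives existence, uniqueness and Lipschitz dependence.

From \eqref{PJ},
\begin{equation}\label{Jint}
J(r)=(d-1)\,r^{2-d}\int_0^rs^{d-3}P(s)\dd s.
\end{equation}
Hence $P$ and $J$ stay positive, $P$ increases, and $(d-2)J\leq(d-1)P$. Also $(r^d(j-\phi))'=r^{d-1}(1-1/a)j\geq0$, so $P\leq J$. The bounds on $rJ_r$ now follow from \eqref{PJ}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:radial}}

Put $\rho=\sqrt{T-t}$ and $y=r^2+\rho^2$. We have $|\Psi'|\leq C\Psi/y$ and $|\Psi''|\leq C\Psi/y^2$. Also $r\Psi(y)\leq\kappa(y)$ and $\kappa(y)^{2(\gamma-1)}\leq C/y$. So there is $K>0$ such that, for $r\leq6$,
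\begin{equation}\label{K}
(\partial_t-\Delta_{d+2})\Psi(y)+\nu(r\Psi)^{2(\gamma-1)}\Psi\leq\frac Ky\,\Psi.
\end{equation}
Assume $e^{-K\tau}\geq\frac12$, and set
\[
\underline v=e^{-K(t-t_0)}\Psi(y),\qquad U(t)=\sqrt K\,\bigl(1+\kappa(\rho^2)^2\bigr).
\]
We solve \eqref{v} with $v=\underline v$ at $t=t_0$ and at $r=6$. At each time, $(P,J)$ is the multiple of the solution in Lemma~\ref{lem:ODE} for which
\begin{equation}\label{norm}
J(t,\rho(t))=U(t).
\end{equation}
Thus we prescribe the flux at the current blow-up scale. The pressure needed far away will be estimated afterwards.

The map $v\mapsto W\in C[0,6]$ is locally Lipschitz and depends continuously on $t<T$. Hence there is a unique local solution, which can be continued as long as $v$ stays bounded. It is positive, and classical for $t>t_0$. Steps 1--3 are carried out on its interval of existence.

\medskip\noindent\emph{Step 1: the lower bound.}
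By \eqref{mono}, $J$ is nondecreasing and $J/r$ is nonincreasing. So \eqref{norm} gives
\[
P_r=\frac J{ra}\geq\frac U{a\max\{r,\rho\}}\geq\frac U{a\sqrt y}.
\]
Therefore $v$ is a supersolution of the local equation
\[
u_t=\Delta_{d+2}u+\Bigl(\frac{U^2\,\mathbf 1_{\{r\leq1\}}}{(1+r^2u^2)^2\,y}-\nu|ru|^{2(\gamma-1)}\Bigr)u.
\]
By \eqref{K},
\[
(\partial_t-\Delta_{d+2})\underline v+\nu(r\underline v)^{2(\gamma-1)}\underline v\leq K\Bigl(\frac1y-1\Bigr)\underline v.
\]
The right-hand side is nonpositive for $r\geq1$. For $r\leq1$ we use $r\underline v\leq\kappa(\rho^2)$, which gives $U^2\geq K(1+r^2\underline v^2)^2$. So $\underline v$ is a subsolution. The comparison principle yields $v\geq\underline v$, and hence (a).

\medskip\noindent\emph{Step 2: the cost of transmitting the pressure.}
We claim that
\begin{equation}\label{cost}
P\leq J\leq C\Lambda(t)\qquad\text{for }0\leq r\leq6.
\end{equation}
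For $r\geq\rho$ we have $y\leq2r^2$. So (a) gives $a\geq\mu^2$, where $\mu(r):=\frac13\kappa(2r^2)$. The function $\mu$ is decreasing and $\mu\geq\frac13$. Also $P(\rho)\leq J(\rho)=U\leq C\kappa(\rho^2)^2$.

If $d\geq3$, then $J\leq2P$, so $rP_r\leq2P/\mu^2$ for $r\geq\rho$. Since $2\beta>1$,
\[
J(6)\leq2P(6)\leq2U\exp\Bigl(2\int_0^6\frac{\dd r}{r\mu^2}\Bigr)\leq CU\leq C\Lambda.
\]

If $d=2$, put $Z=P+J/\mu$. For $r\geq\rho$,
\[
rZ_r=\frac Ja+\frac P\mu+\frac{r|\mu'|}{\mu^2}J\leq\Bigl(\frac1\mu+\frac{r|\mu'|}\mu\Bigr)Z.
\]
Since $\beta>1$ and $Z(\rho)\leq4U$,
\[
J(6)\leq\mu(6)Z(6)\leq4U\mu(\rho)\exp\Bigl(\int_0^6\frac{\dd r}{r\mu}\Bigr)\leq C\kappa(\rho^2)^3=C\Lambda.
\]
In both cases \eqref{cost} follows, because $J$ is nondecreasing.

\medskip\noindent\emph{Step 3: the upper bound.}
At an interior spatial maximum of $h$,
\[
h_t\leq\Bigl(W-\frac{d-1}{r^2}\Bigr)h.
\]
For $r\leq1$ we have $W=J^2/(r^2a^2)$, so the right-hand side is negative if $h^2>C\Lambda$. For $r\geq1$ we have $W\leq C\Lambda^2$. The initial and boundary values of $h$ are at most $\Lambda^{1/2}$, and $\Lambda$ increases. Hence, for large $C_1$, $h$ cannot touch $C_1\Lambda^{1/2}\exp(C_1\int_{t_0}^t\Lambda^2)$ from below. As $\Lambda^2$ is integrable,
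\begin{equation}\label{upper}
h\leq C\Lambda(t)^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 4: existence up to $T$.}
Fix $T'<T$. In this step constants may depend on $T'$. For $t\leq T'$, \eqref{upper} and $J\geq P$ give $rP_r\geq\alpha P$ with some $\alpha\in(0,1)$. Hence $P\leq Cr^\alpha$, then $J\leq Cr^\alpha$ by \eqref{Jint}, and so $W\leq Cr^{2\alpha-2}$.

Thus $W$ is bounded in $L^q$ of the ball in $\R^{d+2}$, for some $q>(d+2)/2$. Duhamel's formula gives
\[
\Norm{v(t)}_\infty\leq C+C\int_{t_0}^t(t-s)^{-\frac{d+2}{2q}}\Norm{v(s)}_\infty\dd s.
\]
By Gronwall's lemma $v$ is bounded up to $T'$. So the solution exists on $[t_0,T)$.

On $[t_0,T']$ the function $W$ is now bounded, so $m_*$ is continuous in time with values in $C^{1,\alpha}(\overline B_5)$. Each $\pi_i$ is Lipschitz and solves \eqref{ens} for $x\neq0$, hence weakly in $B_6$. Schauder estimates bound it in $C^2(\overline B_2)$. The continuity of $Q_*$ follows from Lemma~\ref{lem:ODE}. This proves (d).

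\medskip\noindent\emph{Step 5: estimates away from the origin.}
On $R_{r_0/2,6}$ the initial datum is smooth, uniformly in $\tau$. By \eqref{cost} and \eqref{upper}, both $n=m_*-m_*(t_0)$ and $(\partial_t-\Delta)n$ are bounded there by a constant times a power of $\Lambda(t)$. Their norms in $L^q((t_0,T)\times R_{r_0/2,6})$ therefore tend to $0$ as $\tau\to0$, for every $q<\infty$.

Extend $n$ by zero to $t<t_0$. The interior $W^{2,1}_q$ estimate with $q>d+2$ gives (c). Finally, (b) follows from (c), \eqref{PJ} and \eqref{cost}.\qed

\subsection{Extension to the whole domain}

\begin{proposition}\label{prop:M}
For small $\tau$ there is a solution $M$ of \eqref{R} on $[t_0,T)\times\Omega$ with potential
\[
\overline Q=Q_*+Q_0+E
\]
and the following properties:
\begin{itemize}
\item $M=m_*$ in $B_3$, and $M(t)$ is bounded in $C^1(\overline\Omega\setminus B_{r_0})$ for every $r_0>0$;
\item $M$ is smooth and does not vanish on $[t_0,T)\times R_{2,5}$;
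\item $E$ is smooth, symmetric, supported in $\overline R_{3,4}$, and $\Norm{E(t)}_{C^k}\leq\delta_0/2$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\chi_3\in C_c^\infty(R_{1,6})$ equal to $1$ on $R_{2,5}$. Let $m_\flat$ solve \eqref{R} in $\Omega$ with potential $Q_0$ and $m_\flat(t_0)=\chi_3m_*(t_0)$. Then $m_\flat$ is bounded in $C^1(\overline\Omega)$, and $m_\flat-m_\flat(t_0)\to0$ uniformly as $\tau\to0$.

On $R_{2,5}$ we have $Q_*=0$. So $m_*$ and $m_\flat$ solve the same equation there, with the same smooth initial datum. By (a) and (c) both stay away from zero, where $f$ is smooth, and their difference tends to zero uniformly as $\tau\to0$. Interior Schauder estimates bound both in every $C^j(\overline R_{3,4})$, uniformly in $t$ and $\tau$. By interpolation,
\[
\sup_t\Norm{m_*-m_\flat}_{C^{k+1}(\overline R_{3,4})}\to0\qquad\text{as }\tau\to0.
\]

Take $\zeta\in C_c^\infty(B_4)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $\overline B_3$. Put $M=\zeta m_*+(1-\zeta)m_\flat$. Then
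\[
\partial_tM=\Delta M+(Q_*+Q_0)M-f(M)+g,
\]
where
\[
g=-2(\nabla\zeta\cdot\nabla)(m_*-m_\flat)-(\Delta\zeta)(m_*-m_\flat)+f(M)-\zeta f(m_*)-(1-\zeta)f(m_\flat).
\]
This force is supported in $\overline R_{3,4}$, and tends to zero in $C^k$ uniformly in $t$. Take $E=\E(g,M)$, with $\E$ from \eqref{E}.
\end{proof}

From now on $\tau$, $M$ and $\overline Q$ are fixed. By Lemma~\ref{lem:reservoir}, $\overline Q\geq0$.

\section{Steering towards the singular solution}\label{sec:control}

We need two control results. The first brings an arbitrary initial datum close to $M$, with no bound on the source. The second removes a small error exactly, using only the reservoir.

\subsection{Approximate controllability}

\begin{proposition}\label{prop:approx}
Let $m^I\in C_0$ be nonzero, $t_1\in(t_0,T)$ and $\eps>0$. There is a driven solution on $(0,t_1)$ with $m(0)=m^I$ and $\Norm{m(t_1)-M(t_1)}_{C^1}\leq\eps$.
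\end{proposition}

\begin{proof}
Let $\mathcal R$ be the closure in $C^1$ of the set of values $m(t_1)$ of driven solutions starting from $m^I$. We show that $M(t_1)\in\mathcal R$.

\medskip\noindent\emph{Step 1: every bounded potential $Q\geq0$ may be used.}
Approximate $Q$ by step functions, diagonalize, and smooth the indicator functions. This exhibits $Q$ as a bounded almost-everywhere limit of finite sums $\sum_{j\geq1}\phi_j^2\,\xi_j\otimes\xi_j$, with $\phi_j\in C_c^\infty((0,t_1)\times\Omega)$ and constant unit vectors $\xi_j$. Such a sum is the weak-$*$ limit of $[p_n]$, where
\[
p_n=\sqrt2\sum_jn^{-j}\phi_j\sin(n^j\,\xi_j\cdot x).
\]
By Lemma~\ref{lem:weak}, applied twice, the solution of \eqref{R} with potential $Q$ and datum $m^I$ ends in $\mathcal R$.

Call a bounded field $z$ \emph{good} if the solution on $(t_0,t_1)$ with potential $\overline Q$ and datum $z$ ends in $\mathcal R$. Every state reached at time $t_0$ with a bounded nonnegative potential is good. By Lemma~\ref{lem:weak}, weak-$*$ limits of sequences of good fields are good.

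\medskip\noindent\emph{Step 2: every bounded $z$ with $|z|\geq\Norm{m^I}_\infty+1$ almost everywhere is good.}
The heat flow $u=e^{t\Delta}m^I$ solves \eqref{R} with the potential $\nu|u|^{2(\gamma-1)}I$. The field $u_0=u(t_0)$ is real analytic in $\Omega$ and not identically zero. So $u_0\neq0$ almost everywhere.

Fix $\delta>0$. Where $|u_0(x)|\geq\delta$, join $u_0(x)$ to $z(x)$ by a path $\Gamma(s,x)$, $0\leq s\leq1$, measurable in $x$. Its modulus is affine in $s$, and its direction moves at constant speed along a shortest arc of the sphere. This is possible since $d\geq2$. Then $\Gamma_s$ is bounded and $\Gamma\cdot\Gamma_s\geq\delta$. So
\[
G:=\frac{\Gamma_s\otimes\Gamma_s}{\Gamma\cdot\Gamma_s}
\]
is bounded and nonnegative, and $\Gamma_s=G\Gamma$. Where $|u_0|<\delta$, put $\Gamma=u_0$ and $G=0$.

Follow $u$ up to time $t_0-\eta$. Then use the potential $\eta^{-1}G(s,x)$, where $t=t_0-\eta+\eta s$. In the variable $s$ the equation reads
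\[
m_s=Gm+\eta\,(\Delta m-f(m)).
\]
Its solution is bounded uniformly in $\eta$. By Duhamel's formula and the strong continuity of the heat semigroup,
\[
\Norm{m(s)-\Gamma(s)}_{L^2}\leq o(1)+\Norm G_\infty\int_0^s\Norm{m-\Gamma}_{L^2}\qquad\text{as }\eta\to0.
\]
Hence $m\to\Gamma(1)$ in $L^2$ at $s=1$, and $\Gamma(1)$ is good. As $\delta\to0$, $\Gamma(1)\to z$ boundedly and almost everywhere. So $z$ is good.

\medskip\noindent\emph{Step 3.}
For a large constant $H$, the fields $M(t_0)+H\operatorname{sign}(\sin nx_1)\,e_1$ are good by Step~2. They converge weakly-$*$ to $M(t_0)$. So $M(t_0)$ is good, which means $M(t_1)\in\mathcal R$.
\end{proof}

\subsection{Exact removal of small errors}

\begin{proposition}\label{prop:exact}
Let $t_0<s<s'<T$ and $\eps>0$. There is $\eta>0$ with the following property. If $z\in C^1(\overline\Omega)\cap C_0$ and $\Norm{z-M(s)}_{C^1}\leq\eta$, then \eqref{R} has a solution $\widetilde M\in C([s,s'];C^1(\overline\Omega))$ with a potential $\overline Q+E'$ such that
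\[
\widetilde M(s)=z,\qquad\widetilde M(s')=M(s'),\qquad\sup_t\|\widetilde M(t)-M(t)\|_{C^1}\leq\eps.
\]
Here $E'$ is smooth, symmetric, supported in $\overline R_{3,4}$, and $\Norm{E'(t)}_{C^k}\leq\delta_0/2$.
\end{proposition}

We use the Carleman inequality of \cite{FI}; see also \cite{FG}. Let $\omega\Subset\Omega$ be open and nonempty, let $s_1<s'$, and put $\vartheta=((t-s_1)(s'-t))^{-1}$. There are a positive function $\alpha\in C(\overline\Omega)$ and constants $C,\lambda_0$ such that, for $\lambda\geq\lambda_0$ and all $\varphi\in W^{2,1}_2((s_1,s')\times\Omega)$ vanishing on $\partial\Omega$,
\begin{equation}\label{carleman}
\lambda^3\!\int_{s_1}^{s'}\!\!\!\int_\Omega e^{-2\lambda\vartheta\alpha}\vartheta^3\varphi^2\leq C\!\int_{s_1}^{s'}\!\!\!\int_\Omega e^{-2\lambda\vartheta\alpha}|\varphi_t+\Delta\varphi|^2+C\lambda^3\!\int_{s_1}^{s'}\!\!\!\int_\omega e^{-2\lambda\vartheta\alpha}\vartheta^3\varphi^2.
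\end{equation}
The next lemma is its standard consequence. We include the argument because we need it for systems.

\begin{lemma}\label{lem:null}
Let $B(t,x,e)$ be a bounded continuous matrix function and $e_1\in L^2(\Omega)^d$. There are a control $u$ and a solution of
\[
e_t=\Delta e+B(t,x,e)e+u\mathbf 1_\omega,\qquad e|_{\partial\Omega}=0,\qquad e(s_1)=e_1,\qquad e(s')=0,
\]
with $\Norm u_{L^2}+\Norm e_{L^2}\leq C\Norm{e_1}_{L^2}$. The constant does not depend on $e_1$.
\end{lemma}

\begin{proof}
First let $B=B(t,x)$ be bounded and measurable. Apply \eqref{carleman} to each component of a solution of $-\varphi_t=\Delta\varphi+B^T\varphi$, and sum. For large $\lambda$ the term containing $B$ is absorbed. Together with the energy estimate this gives
\[
\Norm{\varphi(s_1)}_{L^2}^2\leq C\int_{s_1}^{s'}\!\!\int_\omega|\varphi|^2,
\]
where $C$ depends on $B$ only through $\Norm B_\infty$. By duality there is a null control with $\Norm u_{L^2}\leq C\Norm{e_1}_{L^2}$.

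In the general case, assign to $\bar e\in L^2((s_1,s')\times\Omega)$ the set of all trajectories with matrix $B(t,x,\bar e)$ that are driven to zero by a control obeying this bound. These sets are nonempty and convex. By the Aubin--Lions lemma they lie in a fixed compact subset of $L^2$, and the assignment has closed graph. Kakutani's theorem gives a fixed point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Constants may depend on $s$ and $s'$. Let $\Pi$ be the projection of $\R^d$ onto its closed unit ball, and put
\[
F(t,x,e)=\overline Qe-f(M+\Pi e)+f(M).
\]
Then $F$ is globally Lipschitz in $e$. Since $f\in C^1$, we can write $F=B(t,x,e)e$ with $B$ bounded and continuous.

Let $Y$ solve $Y_t=\Delta Y+F(t,x,Y)$ with zero boundary values and $Y(s)=z-M(s)$. Then $Y\in C([s,s'];C^1)$, with norm at most $C\eta$. Put $s_1=(s+s')/2$, and fix a ball $\omega\Subset R_{3,4}$. Let $\hat e=Y$ on $[s,s_1]$. On $[s_1,s']$ let $\hat e$ be the trajectory of Lemma~\ref{lem:null} that goes from $Y(s_1)$ to $0$.

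Outside $\overline\omega$, $\hat e$ solves the uncontrolled equation on all of $(s,s')$, and $\Norm{\hat e}_{L^2}\leq C\eta$. By local parabolic estimates, $\hat e$ is $O(\eta)$ in $C^1$ on compact subsets of $\overline\Omega\setminus\overline\omega$, uniformly in time. For small $\eta$ the truncation $\Pi$ is inactive there.

On $R_{2,5}$ the function $F$ is smooth for small $|e|$, and it vanishes at $e=0$. So every derivative of $\hat e$ is $O(\eta)$ on compact subsets of $(s,s']\times(R_{2,5}\setminus\overline\omega)$. The same holds for $Y$ on compact subsets of $(s,s']\times R_{2,5}$.

We now cut out the region where the control is rough, as in \cite{GP}. Take $\chi\in C_c^\infty(R_{3,4})$ equal to $1$ near $\overline\omega$. Take a smooth $\psi(t)$ equal to $1$ on $[s,s_1]$ and to $0$ near $s'$. Define
\[
e=(1-\chi)\hat e+\chi\psi Y,\qquad g=e_t-\Delta e-F(t,x,e).
\]
Then $e=Y$ for $t\leq s_1$, $e(s')=0$, and $\sup_t\Norm e_{C^1}\leq C\eta$. The force $g$ vanishes for $t\leq s_1$ and outside the support of $\chi$. It is smooth, and $\Norm{g(t)}_{C^k}\leq C\eta$.

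For small $\eta$ we have $\Pi e=e$, so $\widetilde M=M+e$ satisfies
\[
\partial_t\widetilde M=\Delta\widetilde M+\overline Q\widetilde M-f(\widetilde M)+g.
\]
On $[s_1,s']\times\overline R_{3,4}$ the field $\widetilde M$ is bounded in $C^k$ and bounded away from zero. Take $E'=\E(g,\widetilde M)$ and decrease $\eta$ if necessary.
\end{proof}

\section{Blow-up with a single source}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq1$ put $t_n=T-2^{-n}\tau$ and $I_n=[t_n,t_{n+1}]$. Let $\sigma_n=\min\{1,\min_{I_n}\sigma\}$. Recall that $\nabla\cdot[A(M)\nabla\pi_i]=0$ in $B_1$. By Theorem~\ref{thm:radial}(d) we can choose $\eps_n\in(0,\frac12)$ such that, for $t\in I_n$,
\begin{equation}\label{residual}
\|\widetilde M-M(t)\|_{C^1}\leq\eps_n\quad\Longrightarrow\quad\sqrt{2d}\,\bigl|\nabla\cdot[A(\widetilde M)\nabla\pi_i(t)]\bigr|\leq\frac{\sigma_n}2\ \text{ in }B_1.
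\end{equation}
Let $\eta_n$ be the number given by Proposition~\ref{prop:exact} for $I_n$ and $\eps_n$. All these numbers are fixed in advance. We construct a driven solution by induction, keeping
\begin{equation}\label{ind}
\Norm{m(t_n)-M(t_n)}_{C^1}\leq\eta_n.
\end{equation}
Proposition~\ref{prop:approx} provides the solution on $[0,t_1]$, and \eqref{ind} for $n=1$.

Assume \eqref{ind} for some $n$. Proposition~\ref{prop:exact} gives a solution $\widetilde M$ of \eqref{R} on $I_n$ that goes from $m(t_n)$ to $M(t_{n+1})$ and stays within $\eps_n$ of $M$. Its potential is continuous and equals
\[
\sum_{i=1}^d\frac1{2d}\bigl[\sqrt{2d}\,\chi_0\pi_i\bigr]+\frac12\cdot2\,(Q_0+E+E').
\]
By Lemma~\ref{lem:reservoir}, $Q_0+E+E'\in\K$. So at each time this potential lies in the closed convex hull of matrices $[\pi]$ of two kinds.

\begin{itemize}
\item The first kind has $\pi\in C_c^\infty(R_{2,5})$ and $\Norm\pi_{C^2}\leq\sqrt2L_0$. Outside $B_1$ the field $\widetilde M$ is bounded in $C^1$, uniformly in $n$. So $\nabla\cdot[A(\widetilde M)\nabla\pi]$ is bounded by a fixed constant, and it vanishes in $B_1$.
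\item The second kind has $\pi=\sqrt{2d}\,\chi_0\pi_i(t)$. By \eqref{residual}, $|\nabla\cdot[A(\widetilde M)\nabla\pi]|\leq\sigma_n/2$ in $B_1$. By Theorem~\ref{thm:radial}(b), it is at most $C\Lambda(t)$ outside $B_1$, with $C$ independent of $n$.
\end{itemize}

Fix a continuous $\phi$ with $0\leq\phi\leq1$, $\phi=0$ on $B_{1/2}$ and $\phi=1$ outside $B_1$. Apply Proposition~\ref{prop:switch} to $\widetilde M$, with some $L=L_n$ and with
\[
\Sigma=\frac{\sigma_n}2+C\Lambda(t)\phi(x),\qquad\eps=\min\Bigl\{\frac{\sigma_n}2,\ \eps_n,\ \eta_{n+1}\Bigr\}.
\]
This continues the driven solution to $I_n$. Since $\widetilde M(t_{n+1})=M(t_{n+1})$, we obtain \eqref{ind} for $n+1$.

The induction defines $(m,p)$ on $[0,T)$, with $p$ smooth. For $t\in I_n$ we have
\[
\Norm{m(t)-M(t)}_{C^1}\leq1,\qquad|S(t,x)|\leq\sigma_n+C\Lambda(t)\phi(x).
\]
On $[0,t_1]$ the source is bounded. This proves (i) and (ii). By Theorem~\ref{thm:radial}(a), with $\rho=\sqrt{T-t}$,
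\[
|M(t,x)|\geq\frac{\kappa(2\rho^2)}{2\sqrt2}\quad\text{for }|x|=\rho,\qquad\nabla M(t,0)=v(t,0)I,\qquad v(t,0)\geq\frac{\kappa(\rho^2)}{2\rho}.
\]
Since $\beta\geq\theta/3$, this gives (iii) in the original variables. The bounds away from $x_0$ follow from Proposition~\ref{prop:M}. The regularity of $m$ and $S$ follows from Schauder estimates for \eqref{R} with the smooth potential $[p]$.
\end{proof}

Stopping the construction at a finite stage gives a statement about bounded sources. Any a priori gradient estimate that depends on the source only through its supremum norm must grow almost exponentially.

\begin{cor}\label{cor:exp}
Let $0<\alpha<1$ if $d\geq3$, and $0<\alpha<1/3$ if $d=2$. Fix $T>0$ and a nonzero $m^I\in C_0$. For every sufficiently large $N$ there is a continuous source with $|S|\leq N$ on $[0,T]\times\overline\Omega$ whose solution is classical on $(0,T]$ and satisfies
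\[
\sup_{T/2\leq t\leq T}\Norm{\nabla m(t)}_\infty\geq\exp(N^\alpha).
\]
\end{cor}

\begin{proof}
Choose an admissible $\theta<1/\alpha$. The source constructed above vanishes near each $t_n$. Replace it by zero for $t>t_n$. Then $|S|\leq Cn^\theta$ and $|\nabla m(t_n,x_0)|\geq C^{-1}2^{n/2}$. Take the largest $n$ with $Cn^\theta\leq N$.
\end{proof}

\section{Outlook and open problems}

\begin{itemize}
\item Can solutions blow up in three dimensions when the source is bounded, or independent of time? Radial solutions of \eqref{ens} cannot do this: Step~3 in the proof of Theorem~\ref{thm:radial} bounds $h$ whenever the flux $J$ is bounded. A counterexample would need a different geometry. Sections~\ref{sec:averaged} and~\ref{sec:control} suggest looking for it first in the averaged system.
\item What is the slowest growth of $\Norm{S(t)}_\infty$ that permits blow-up? We do not claim that the exponents in Theorem~\ref{thm:main} are optimal.
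\item Is switching necessary, or can a source of the form $V(t)S_0(x)$, with $V$ growing logarithmically, produce a singularity?
\item Does Theorem~\ref{thm:main} hold for $1/2\leq\gamma<1$? The decay term is then not Lipschitz at the zeros of $m$, and the proof of Proposition~\ref{prop:exact} does not apply.
\end{itemize}

\end{document}
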